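# Loop products and closed geodesics: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the five theorems stated in the introduction of Goresky and Hingston's *Loop products and closed geodesics*. The tools are the Thom isomorphism and classical Morse–Bott theory. When all geodesics are closed with the same length, concatenating loops gives a lower bound for the Morse index, and cutting loops gives the matching upper bound. Equality forces transversality in both constructions, which computes both loop products.

## 1. The theorem

Let $M$ be a closed connected Riemannian $n$-manifold and $S$ its unit tangent bundle. Coefficients are $\mathbb Z$ if $M$ is oriented and $\mathbb Z/2$ otherwise. Put $I=[0,1]$ and $P=H^1(I,M)$. Let $\Lambda\subset P$ be the loops and $\Lambda_0\cong M$ the constant loops. Superscripts denote sublevels of $F(\gamma)=\|\gamma'\|_{L^2}$.

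As in [GH], the groups of closed sublevels are limits of singular groups:
$$\check H_*(\Lambda^{\le a},\Lambda^{\le a'})=\varprojlim_{\varepsilon\downarrow0}H_*(\Lambda^{<a+\varepsilon},\Lambda^{<a'+\varepsilon}),$$
with the direct limit in cohomology. These are the Čech groups, by continuity of Čech theory on the compact broken-geodesic models [Mi, §16]. The *level groups* of $(\Lambda^{\le a},\Lambda^{<a})$, in the form used in [GH] to construct products, are
$$L_*(a)=\varinjlim_{a'\uparrow a}\check H_*(\Lambda^{\le a},\Lambda^{\le a'}),\qquad L^*(a)=\varinjlim_{\varepsilon\downarrow0}H^*(\Lambda^{<a+\varepsilon},\Lambda^{<a}).$$

For $\eta\in H_*(\Lambda)$, let $\operatorname{cr}\eta$ be the infimum of the $a$ such that $\eta$ comes from $\Lambda^{<a}$. For $x\in H^*(\Lambda,\Lambda_0)$, let $\operatorname{cr}x$ be the supremum of the $a$ such that $x$ vanishes on $\Lambda^{<a}$.

**Theorem** (Goresky–Hingston).

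**(A)** *The Chas–Sullivan product refines to products*
$$\check H_i(\Lambda^{\le a},\Lambda^{\le a'})\otimes\check H_j(\Lambda^{\le b},\Lambda^{\le b'})\to\check H_{i+j-n}(\Lambda^{\le a+b},\Lambda^{\le\max(a+b',\,a'+b)}),$$
*to their absolute versions, and to products $L_i(a)\otimes L_j(b)\to L_{i+j-n}(a+b)$. All are compatible with inclusions.*

**(B)** *For $0\le a'<a\le\infty$ and $0\le b'<b\le\infty$ there are products*
$$\circledast:\check H^i(\Lambda^{\le a},\Lambda^{\le a'})\otimes\check H^j(\Lambda^{\le b},\Lambda^{\le b'})\to\check H^{i+j+n-1}(\Lambda^{\le\min(a+b',\,a'+b)},\Lambda^{\le a'+b'}),$$
*and, for finite $a,b$, products $L^i(a)\otimes L^j(b)\to L^{i+j+n-1}(a+b)$. They are associative and compatible with inclusions, and*
$$y\circledast x=(-1)^{(i+n-1)(j+n-1)}x\circledast y.$$
*The product on $H^*(\Lambda,\Lambda_0)$ is independent of the metric.*

**(C)** *Suppose $n\ge2$ and every orbit of the geodesic flow on $S$ has least period $\ell$. Let $\lambda_r$ be the index of the closed geodesics of length $r\ell$. Then $\lambda_r=r\lambda_1+(r-1)(n-1)$. For $r\ge1$ there are isomorphisms*
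$$\theta_r:H^k(S)\to L_{\lambda_r+2n-1-k}(r\ell),\qquad \omega_r:H^k(S)\to L^{\lambda_r+k}(r\ell)$$
*such that*
$$\theta_r(u)*\theta_s(v)=\theta_{r+s}(uv),\qquad \omega_r(u)\circledast\omega_s(v)=\omega_{r+s}(uv).\tag{1}$$
*The energy is perfect, the length filtrations are multiplicative, and there are ring isomorphisms*
$$\operatorname{Gr}H_*(\Lambda,\Lambda_0)\cong H_*(S)[T]_{\ge1},\qquad \operatorname{Gr}H^*(\Lambda,\Lambda_0)\cong H^*(S)[T]_{\ge1}.$$

**(D)** *Suppose $n\ge2$ and all closed geodesics are nondegenerate. Then every level homology or cohomology class at a positive level is nilpotent. If $\operatorname{cr}\eta$ and $\operatorname{cr}x$ are positive and finite, then for large $m$*
$$\operatorname{cr}(\eta^{*m})<m\operatorname{cr}\eta,\qquad \operatorname{cr}(x^{\circledast m})>m\operatorname{cr}x.$$

In (C), $H_*(S)$ carries the intersection product. The ring $H_*(\Lambda,\Lambda_0)$ is the kernel of the ring map $H_*(\Lambda)\to H_*(M)$ given by evaluation. By (1), the powers of $\Theta=\theta_1(1)$ generate the top level homology groups, and the powers of $\Omega=\omega_1(1)$ generate the bottom level cohomology groups. Multiplication by either class is an isomorphism from level $a$ to level $a+\ell$ for every $a>0$.

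The theorem thus contains Theorems 1.2, 1.4, 1.9, 1.11 and 1.13 of [GH]. The restrictions to $n\ge2$ and to positive finite levels are tacit there and are needed. For example, the unit $[M]$ is not nilpotent, although classes in $H_{<n}(\Lambda_0)$ are nilpotent for degree reasons. Unlike [GH], we do not assume in (C) that the geodesics are simple.

### Previous proofs

The original proof constructs the filtered cohomology product on Anosov's space of constant-speed loops. It proves associativity with a diagram of sixteen pairs of spaces. For (C) and (D) it uses Bott's iteration theory, including the splitting numbers of the Poincaré map. Part (C) also uses the Bott–Samelson theorem, an orientability analysis of the iterates, and two large diagrams of Thom and Gysin maps.

Hingston and Wahl [HW] gave chain-level constructions of both products using short geodesic "sticks". They settled the signs and computed the products on transverse cycles. Kenigsberg and Porcelli [KP] lifted the coproduct to spectra. Cieliebak, Hingston and Oancea [CHO] explained the symmetry between the two products through Rabinowitz Floer homology. They deduced periodicity as in (C) from a theorem of Uebele, under an index hypothesis. Radeschi and Wilking [RW] gave a general orientability criterion for the negative bundles, by an analysis of Poincaré maps.

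### What is new

The contribution is the proof, which has three simplifications.

1. In (C), the transversality statements for the two products prove each other (Lemma 2). The same lemma gives the index formula and reduces orientability to the first level.
2. After a Thom isomorphism into the path space, $\circledast$ is simply pullback under cutting (Lemma 1). Associativity is then the fact that two cuts can be made in either order.
3. Part (D) needs only Bott's Fourier decomposition and the openness of nondegeneracy.

We use no constant-speed loop space, Poincaré map, splitting number, Bott–Samelson theorem or Floer theory, and we assume no result of [GH].

The definitions of the products, the short proof of (A), and the idea of concatenating negative disc bundles come from [GH]. That paper also suggests testing cohomology products on explicit cycles. The description by cutting follows Sullivan and [HW].

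## 2. Classical tools

### The Thom isomorphism

We use the sign conventions of [D, Ch. VII]. For $Z$ locally closed in a Hilbert manifold $E$, write $H(E|Z)=H(O,O\setminus Z)$, where $O$ is any open set containing $Z$ as a closed subset. We call $Z$ the *support*. Cohomology classes with supports can be pulled back and multiplied. The support can be enlarged from $Z$ to $Z'$ when $Z$ is closed in $Z'$.

Let $Y\subset E$ be a cooriented submanifold of codimension $k$, with Thom class $\tau_Y\in H^k(E|Y)$. For locally closed $Z\subset Y$ there are Thom isomorphisms
$$\operatorname{Th}:H^i(Y|Z)\to H^{i+k}(E|Z),\qquad \tau_Y\cap:H_{i+k}(E|Z)\to H_i(Y|Z).$$
The first is given by
$$\operatorname{Th}(z)=\tilde z\,\tau_Y.$$
Here $\tilde z$ is any *extension* of $z$, meaning a class whose support meets $Y$ in $Z$ and which restricts to $z$. A tubular neighbourhood provides one. Any two agree on a neighbourhood of the pair $(Y,Y\setminus Z)$, by tautness [Sp, §§6.6, 6.9], so the choice does not matter.

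For closed $Y$, the second isomorphism gives Gysin maps $H_*(O,O')\to H_{*-k}(O\cap Y,O'\cap Y)$ for open pairs. They commute with inclusions and with smooth maps transverse to $Y$.

### Morse–Bott theory

The references are [B1], [K, §§1.4, 2.4] and [C, §I.7]. The energy $F^2$ satisfies the Palais–Smale condition. For small $\varepsilon$, the set $\Lambda^{<\varepsilon}$ deformation retracts to $\Lambda_0$. If $[a,b)$ contains no critical value, then $\Lambda^{<a}\subset\Lambda^{<b}$ is a homotopy equivalence.

Suppose the critical set $\Sigma$ at level $c>0$ is a nondegenerate critical manifold. Then $c$ is an isolated critical value, and the level groups are those of $(\Lambda^{<c+\varepsilon},\Lambda^{<c})$ for small $\varepsilon$.

The Jacobi operator splits the normal bundle of $\Sigma$ into negative and positive parts $N^-\oplus N^+$. The rank of $N^-$ is the index, and its elements are smooth vector fields. Exponentiate small open disc bundles in $N^-$ and $N^+$ to obtain submanifolds $V$ and $W$. They meet transversally along $\Sigma$ and have the following properties.

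**(M1)** We have $F<c$ on $V\setminus\Sigma$ and $F>c$ on $W\setminus\Sigma$. Along $\Sigma$, the quadratic form $\operatorname{Hess}F$ is $\le0$ on $TV$ and $\ge0$ on $TW$. In both cases it vanishes only on $T\Sigma$.

**(M2)** For small $\varepsilon$, the set $W^{<c+\varepsilon}$ is closed in $\Lambda^{<c+\varepsilon}$. Both inclusions
$$(V,V\setminus\Sigma)\to(\Lambda^{<c+\varepsilon},\Lambda^{<c})\to(\Lambda^{<c+\varepsilon},\Lambda^{<c+\varepsilon}\setminus W)$$
induce isomorphisms in homology and cohomology.

For the first inclusion this is Bott's handle attachment theorem. For the composite it follows by excision, since $W^{<c+\varepsilon}$ deformation retracts radially to $\Sigma$.

## 3. The products: proof of (A) and (B)

Put
$$X=\{(\alpha,\beta)\in P\times P:\alpha(1)=\beta(0),\ \beta(1)=\alpha(0)\},\qquad \mathcal F=\Lambda\times_M\Lambda.$$
In both $X$ and $\Lambda\times\Lambda$, the submanifold $\mathcal F$ is the preimage of the diagonal of $M$ under the submersion $(\alpha,\beta)\mapsto(\alpha(0),\beta(0))$. Likewise, $\Lambda\subset P$ is the preimage of the diagonal under $\gamma\mapsto(\gamma(0),\gamma(1))$. We coorient all three by the Thom class $\tau$ of the diagonal.

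### Concatenation

Let $\phi_t:\mathcal F\to\Lambda$ concatenate at time $t\in(0,1)$. It is a smooth embedding, and
$$F(\phi_t(\alpha,\beta))^2=\frac{F(\alpha)^2}{t}+\frac{F(\beta)^2}{1-t}.\tag{2}$$
The choice $t=F(\alpha)/(F(\alpha)+F(\beta))$, with constant loops omitted, defines a map $\phi$ with
$$F(\phi(\alpha,\beta))=F(\alpha)+F(\beta).$$
This map is continuous and homotopic to $\phi_{1/2}$. Indeed, affine reparametrization is strongly continuous on $H^1$, and a disappearing piece contributes energy tending to zero.

The Chas–Sullivan product [CS] of classes $\eta$ and $\zeta$, with $\eta$ of degree $i$, is
$$\eta*\zeta=(-1)^{n(n-i)}\phi_*\big(\tau_{\mathcal F}\cap(\eta\times\zeta)\big).\tag{3}$$
The sign makes it the intersection product on $H_*(M)$. Formula (3) applies to open pairs in $\Lambda$ and is natural under inclusions. Since $\phi$ adds levels, it gives
$$H_i(\Lambda^{<a},\Lambda^{<a'})\otimes H_j(\Lambda^{<b},\Lambda^{<b'})\to H_{i+j-n}(\Lambda^{<a+b},\Lambda^{<\max(a+b',\,a'+b)}),$$
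and also the absolute version. Passing to limits proves (A).

### Cutting

Define $\kappa:P\times I\to P\times P$ by $\kappa(\gamma,t)=(\alpha,\beta)$, where $\alpha$ and $\beta$ are $\gamma|_{[0,t]}$ and $\gamma|_{[t,1]}$, rescaled to $I$. It is continuous for the same reason as $\phi$, and it maps $\Lambda\times I$ to $X$. By Cauchy–Schwarz,
$$F(\alpha)+F(\beta)=\Big(t\int_0^t|\gamma'|^2\Big)^{1/2}+\Big((1-t)\int_t^1|\gamma'|^2\Big)^{1/2}\le F(\gamma).\tag{4}$$

Let $0<a'<a\le\infty$ and $0<b'<b\le\infty$. Set
$$A=\Lambda^{<a}\setminus\Lambda^{<a'},\quad B=\Lambda^{<b}\setminus\Lambda^{<b'},\quad c=\min(a+b',a'+b),\quad c'=a'+b'.$$
Suppose $F(\gamma)<c$, $F(\alpha)\ge a'$ and $F(\beta)\ge b'$. Then $0<t<1$, and (4) gives $F(\alpha)<a$, $F(\beta)<b$ and $F(\gamma)\ge c'$. So, inside $P^{<c}\times I$, the set $\kappa^{-1}(A\times B)$ is closed and lies in $\Lambda^{\ge c'}\times(0,1)$.

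Let $\iota$ be the positive generator of $H^1(I,\partial I)$. For $x\in H^i(\Lambda|A)$ and $y\in H^j(\Lambda|B)$ we can therefore define $x\circledast y$ by
$$(x\circledast y)\times\iota=(-1)^{j(n-1)}\,\kappa^*\operatorname{Th}_{\mathcal F\subset X}\big((x\times y)|_{\mathcal F}\big)\tag{5}$$
in $H^*\big((\Lambda^{<c},\Lambda^{<c'})\times(I,\partial I)\big)$. Concatenation at time $\frac12$ identifies $X$ with $\Lambda$ and $\kappa$ with the map $J$ of [GH], so this is their product.

Formula (5) commutes with restriction and with enlargement of supports. It is therefore compatible with inclusions, and its limits are the products in (B). On $H^*(\Lambda,\Lambda_0)$ the metric enters only through the neighbourhoods $\Lambda^{<\varepsilon}$. These are mutually cofinal for any two metrics, which proves independence of the metric.

The formula also respects smaller supports. If $x$ and $y$ are supported on closed subsets $A_1\subset A$ and $B_1\subset B$, then $x\circledast y$ is supported on the loops having a cut in $A_1\times B_1$. This set is closed in $\Lambda^{<c}$ because $I$ is compact.

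### Commutativity

The swap of $X$ multiplies $\tau_{\mathcal F}$ by $(-1)^n$ and pulls $x\times y$ back to $(-1)^{ij}y\times x$. Under $\kappa$ it corresponds to the map
$$(\gamma,t)\mapsto(\gamma(t+\cdot),\,1-t).$$
The homotopy $(\gamma(st+\cdot),1-t)$, $s\in I$, preserves $F$ and $\Lambda\times\partial I$. It joins this map to $(\gamma,t)\mapsto(\gamma,1-t)$, which reverses $\iota$. So exchanging $x$ and $y$ in (5) gives the sign
$$(-1)^{ij+n+1+(i+j)(n-1)}=(-1)^{(i+n-1)(j+n-1)}.$$

### Associativity

Write $\hat x=\operatorname{Th}_{\Lambda\subset P}(x)\in H^{i+n}(P|A)$. The map $x\mapsto\hat x$ is an isomorphism.

**Lemma 1.** *On $P^{<c}\times(I,\partial I)$,*
$$\kappa^*(\hat x\times\hat y)=(-1)^{|\hat y|}\,\widehat{x\circledast y}\times\iota .$$

*Proof.* Let $\tau_{0t},\tau_{t1},\tau_{01}$ be the pullbacks of $\tau$ to $P\times I$ by evaluation at the indicated times. Then $\tau_{0t}\tau_{t1}=\tau_{0t}\tau_{01}$. Indeed, both are pulled back from the Thom class of the small diagonal in $M^3$, in normal coordinates that differ by a unipotent matrix. Choose extensions $\tilde x,\tilde y$ to $P$. Then
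$$\kappa^*(\hat x\times\hat y)=(-1)^{jn}\big[\kappa^*(\tilde x\times\tilde y)\,\tau_{0t}\big]\,\tau_{01}.$$
The bracket is an extension to $P\times I$ of the class $\kappa^*\operatorname{Th}((x\times y)|_{\mathcal F})$ on $\Lambda\times I$. Also, $\tau_{01}$ is the Thom class of $\Lambda\times I$. By (5), the right side equals
$$(-1)^j\operatorname{Th}\big((x\circledast y)\times\iota\big)=(-1)^{j+n}\,\widehat{x\circledast y}\times\iota.\qquad\square$$

Now cut a path into three pieces at times in the triangle $\Delta=\{0\le t_1\le t_2\le1\}$, and pull back $\hat x\times\hat y\times\hat z$. As before, (4) shows that over the sublevel of the triple product, the support is closed and misses $\partial\Delta$.

The two orders of cutting correspond to the two maps $(I^2,\partial I^2)\to(\Delta,\partial\Delta)$ given by
$$(s_1,s_2)\mapsto(s_1s_2,\ s_2),\qquad (s_1,s_2)\mapsto(s_1,\ s_1+(1-s_1)s_2).$$
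Both have degree one, so they give the same pullback. Applying Lemma 1 twice to each gives
$$(-1)^{|\hat y|}\big((x\circledast y)\circledast z\big)^{\wedge}\times\iota_2\iota_1=(-1)^{|\hat y|-1}\big(x\circledast(y\circledast z)\big)^{\wedge}\times\iota_1\iota_2,$$
where $\iota_k$ belongs to $s_k$. Since $\iota_2\iota_1=-\iota_1\iota_2$, the product is associative. This proves (B).

## 4. All geodesics closed: proof of (C)

The positive critical values are the numbers $r\ell$. The critical set $\Sigma_r$ consists of the iterates $\gamma^r$ of prime geodesics $\gamma$. We identify it with the connected manifold $S$.

The kernel of the Hessian consists of the periodic Jacobi fields. It has dimension at most $2n-1=\dim S$, because the Jacobi field $t\gamma'(t)$ is not periodic. So $\Sigma_r$ is nondegenerate.

Choose $V_r$ and $W_r$ as in §2. Evaluation at $0$ is a submersion on $\Sigma_r$, and hence on $V_r$ and $W_r$ once they are small enough.

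### The key lemma

Fix $r,s\ge1$. Put $c=(r+s)\ell$ and $t_0=r/(r+s)$, and form the manifolds
$$Y=V_r\times_MV_s,\qquad Z=W_r\times_MW_s\subset\mathcal F\subset X.$$

**Lemma 2.** *We have $\lambda_{r+s}=\lambda_r+\lambda_s+n-1$. Moreover:*

1. *The map $\phi_{t_0}:Y\to\Lambda$ is transverse to $W_{r+s}$, with preimage $D=\{(\gamma^r,\gamma^s):\gamma\in\Sigma_1\}$.*
2. *The map $\kappa:V_{r+s}\times(0,1)\to X$ is transverse to $Z$, with preimage $D'=\Sigma_{r+s}\times\{t_0\}$.*

*Proof.* We show that both maps are injective on normal spaces, and then count dimensions.

*Concatenation.* By (2), $F\circ\phi_{t_0}\le c$ on $Y$. By (M1), the preimage of $W_{r+s}$ is therefore the preimage of $\Sigma_{r+s}$, which is $D$.

At a point of $D$, the same inequality shows that $\operatorname{Hess}F\le0$ on $d\phi_{t_0}(TY)$. By (M1), this space meets $TW_{r+s}$ only in $T\Sigma_{r+s}$. Since $\phi_{t_0}$ is an embedding, the normal space of $D$ in $Y$ injects into the normal space of $W_{r+s}$ in $\Lambda$. We have $\dim Y=\lambda_r+\lambda_s+3n-2$ and $\dim D=2n-1$. Hence
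$$\lambda_r+\lambda_s+n-1\le\lambda_{r+s}.\tag{6}$$

*Cutting.* The map in part 2 is smooth, because $V_{r+s}$ is a finite-dimensional smooth family of smooth loops. Put $\Phi(\alpha,\beta)=F(\alpha)+F(\beta)$ on $X$. By (M1) and (4),
$$\Phi\ge c\ \text{ on }Z,\qquad \Phi\circ\kappa\le F\le c\ \text{ on }V_{r+s}\times I.\tag{7}$$
If $\kappa(\gamma,t)\in Z$, equality holds throughout. Then $\gamma\in\Sigma_{r+s}$ and its first piece has length $r\ell$, so $t=t_0$. Thus the preimage of $Z$ is $D'$.

The points of $\kappa(D')$ are critical for $\Phi$ on $X$. Indeed, both pieces are geodesics and their unit tangent vectors match, so the boundary terms in the first variation cancel.

Suppose that at a point $(\gamma,t_0)\in D'$ a tangent vector $(\xi,h)$ has image $\zeta=d\kappa(\xi,h)$ in $TZ$. Differentiating (7) twice gives
$$0\le\operatorname{Hess}\Phi(\zeta)\le\operatorname{Hess}F(\xi)\le0.$$
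By (M1), $\xi\in T\Sigma_{r+s}$. Hence $d\kappa(\xi,0)\in TZ$, and so $d\kappa(0,h)\in TZ\subset T\mathcal F$. Linearizing the equation $\gamma(t)=\gamma(0)$ that defines $\mathcal F$ gives $h\gamma'(t_0)=0$. So $h=0$.

Thus the normal space of $D'$ injects into the normal space of $Z$ in $X$. Comparing dimensions,
$$\lambda_{r+s}+1\le\lambda_r+\lambda_s+n.\tag{8}$$

Inequalities (6) and (8) are opposite. So both are equalities, and both injections are isomorphisms. $\square$

Put $d=\lambda_1+n-1$. The lemma gives $\lambda_r+n-1=rd$, which is the index formula. It also gives $\dim V_r=n+rd$.

**Lemma 3.** *If $M$ is oriented, every negative bundle $N_r^-$ is orientable.*

*Proof.* The circle acts freely on $\Sigma_1=S$, and $N_1^-$ is equivariant. So $N_1^-$ descends to the closed orientable manifold $Q=S/S^1$. We show that $H_1(Q)=0$.

Every nontrivial free homotopy class in $M$ contains a closed geodesic, and all prime geodesics are homotopic. So the projection of one orbit generates $H_1(M)$. Since $H_1(Q)$ is $H_1(S)$ modulo the class of an orbit, it is generated by the first homology of the fibre $S^{n-1}$ of $S\to M$. For $n\ge3$ this vanishes. For $n=2$, $Q$ is a closed orientable surface with cyclic $H_1$, so again $H_1(Q)=0$. Thus $N_1^-$ is orientable.

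If $N_r^-$ and $N_s^-$ are orientable, so are $V_r$, $V_s$, $Y$ and the normal bundle of $D$ in $Y$. By Lemma 2, this last bundle is isomorphic to $N_{r+s}^-$. The lemma follows by induction. $\square$

### The level products

Orient $V_r$ and coorient $W_r$. Pull $u\in H^*(S)$ back to these disc bundles, and define level classes
$$\theta_r(u)=u\cap[V_r],\qquad \omega_r(u)=\operatorname{Th}_{W_r\subset\Lambda}(u),$$
where $[V_r]\in H_*(V_r|\Sigma_r)$ is the fundamental class. Both maps are isomorphisms, by (M2), the Thom isomorphism and Poincaré duality on $S$. Below, $\pm$ denotes a sign that depends only on $r$, $s$ and the orientations, and not on $u$ or $v$.

*Cohomology.* By (M2), it suffices to restrict the product to $V_{r+s}$. The manifold $W_r\times W_s$ is transverse to $\mathcal F$, with intersection $Z$. Hence
$$\operatorname{Th}_{\mathcal F\subset X}\big((\omega_r(u)\times\omega_s(v))|_{\mathcal F}\big)=\pm(-1)^{|v|\lambda_r}\operatorname{Th}_{Z\subset X}(u\times v).$$
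By Lemma 2(2), $\kappa$ pulls $\tau_Z$ back to a Thom class of $D'$, which is $\pm\tau_{W_{r+s}}|_{V_{r+s}}\times\iota$. On $D'\cong S$, the class $u\times v$ pulls back to $uv$. So (5) gives
$$\omega_r(u)\circledast\omega_s(v)=\pm(-1)^{|v|rd}\,\omega_{r+s}(uv).\tag{9}$$

Over $\mathbb Z$, it follows that $\Omega\circledast\Omega$ has infinite order. Commutativity gives $\Omega\circledast\Omega=(-1)^d\,\Omega\circledast\Omega$, so $d$ is even. The factor $(-1)^{|v|rd}$ is therefore trivial for either coefficient ring.

Choose the coorientations so that $\omega_r(1)=\Omega^{\circledast r}$. Taking $u=v=1$ and using associativity shows that the remaining sign in (9) is $+$.

*Homology.* The manifold $V_r\times V_s$ is transverse to $\mathcal F$, with intersection $Y$. Formula (3) gives
$$\theta_r(u)*\theta_s(v)=\pm\phi_*\big((u\times v)\cap[Y]\big).$$
The Koszul sign here is $(-1)^{(n+|v|)(\dim V_r-n)}$. It is trivial because $\dim V_r-n=rd$.

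Expression (2) is convex in $t$. So $\phi$ and $\phi_{t_0}$ are homotopic as maps of pairs
$$\big(Y,\ Y\setminus(\Sigma_r\times_M\Sigma_s)\big)\to(\Lambda^{\le c},\Lambda^{<c}),$$
and we may replace $\phi$ by $\phi_{t_0}$.

By (M2), a level class is determined by its image under the Gysin map of $W_{r+s}$. By Lemma 2(1), the image of our product is
$$\pm(-1)^{\lambda_{r+s}|uv|}\,uv\cap[\Sigma_{r+s}].$$
The image of $\theta_{r+s}(uv)$ is given by the same expression, since $V_{r+s}$ meets $W_{r+s}$ transversally in $\Sigma_{r+s}$. Therefore
$$\theta_r(u)*\theta_s(v)=\pm\theta_{r+s}(uv).\tag{10}$$
Choose the orientations inductively so that the sign is $+$ when $s=1$.

### Perfectness and the graded rings

Consider the long exact sequences
$$\cdots\to\check H_*(\Lambda^{\le(r-1)\ell})\to\check H_*(\Lambda^{\le r\ell})\xrightarrow{\ p_r\ }L_*(r\ell)\to\cdots.$$
They are exact because their terms are singular groups of slightly larger open sublevels.

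Evaluation retracts $\Lambda$ onto $\Lambda_0$, so $p_1$ has a section $\sigma$. By (A) and (10),
$$\theta_r(u)\longmapsto\sigma\theta_1(u)*\sigma\Theta*\cdots*\sigma\Theta\qquad(r\text{ factors, multiplied from the left})$$
is a section of $p_r$. So all the sequences split, and the homology of each sublevel is a direct summand of $H_*(\Lambda)$. By universal coefficients, $H^*(\Lambda)$ surjects onto the cohomology of each sublevel. This is perfectness in both theories.

For $r\ge1$ we therefore have subgroups
$$I_r=\check H_*(\Lambda^{\le r\ell},\Lambda_0)\subset H_*(\Lambda,\Lambda_0),\qquad I^r=H^*(\Lambda,\Lambda^{<r\ell})\subset H^*(\Lambda,\Lambda_0).$$
With $I_0=0$, their successive quotients are $I_r/I_{r-1}=L_*(r\ell)$ and $I^r/I^{r+1}=L^*(r\ell)$. By (A) and (B),
$$I_r*I_s\subset I_{r+s},\qquad I^r\circledast I^s\subset I^{r+s},$$
and the induced products are the level products.

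In particular, the level homology ring inherits associativity from the Chas–Sullivan ring. Taking $u=v=1$ now shows that all signs in (10) are $+$. This proves (1). The required ring isomorphisms are
$$(u\cap[S])\,T^r\mapsto\theta_r(u),\qquad u\,T^r\mapsto\omega_r(u).$$
This proves (C).

## 5. Nondegenerate metrics: proof of (D)

**Lemma 4.** *Let $\gamma$ be a nondegenerate closed geodesic of index $\lambda$. There are integers $k_m\to\infty$ such that*
$$|\operatorname{ind}\gamma^m-m\lambda|\le(m-k_m)(n-1).$$

*Proof.* We use Bott's decomposition [B2]. For $|z|=1$, consider the complex $H^1$ vector fields normal to $\gamma$ with $\xi(t+1)=z\xi(t)$. Let $\lambda(z)$ be the index of the index form over $[0,1]$ on this space. The shift $t\mapsto t+1$ preserves the index form on $m$-periodic fields. Splitting into its eigenspaces gives
$$\operatorname{ind}\gamma^m=\sum_{z^m=1}\lambda(z).$$

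Viewed on $[0,1]$, all these spaces contain the subspace $\{\xi(0)=\xi(1)=0\}$ with codimension $n-1$. Hence $|\lambda(z)-\lambda|\le n-1$.

Multiplication by $e^{-i\vartheta t}$ identifies the space for $z=e^{i\vartheta}$ with the space for $z=1$. This gives a norm-continuous family of forms on one Hilbert space. The form at $z=1$ is Fredholm with zero kernel, so $\lambda(z)=\lambda$ on an arc around $1$. Let $k_m$ be the number of $m$-th roots of unity in this arc. $\square$

Under the hypothesis of (D), the critical values are discrete, and each positive critical level contains finitely many critical circles $C$. By (M2), the level groups are direct sums over these circles. By the Thom isomorphism, with twisted coefficients if necessary, the summand of $C$ lies in degrees $\operatorname{ind}C$ and $\operatorname{ind}C+1$.

Consider a product of $m$ classes from the summands of circles $C_1,\dots,C_m$ at level $a$. Let $C$ be a critical circle at level $ma$.

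- In homology, the factors are represented in compact subsets of the $V_{C_i}$. Let $K$ be the compact set of concatenations of loops from these subsets. By naturality of (3), the product is represented in every neighbourhood of $K$. By (M2), its $C$-component vanishes unless $K$ meets $W_C$.
- In cohomology, the factors are supported on the $W_{C_i}$. So the product is supported on the loops that can be cut into $m$ loops lying in the respective $W_{C_i}$. By (M2), its $C$-component vanishes unless this support meets $V_C$.

In either case, consider a common point. By (M1), together with the additivity of $\phi$ or inequality (4), it lies on $C$ and its $m$ pieces lie on $C_1,\dots,C_m$. A geodesic has no corners, so all the pieces are the same geodesic $\gamma\in C_1$. The product therefore lies in the summand of $\gamma^m$.

Put $\lambda=\operatorname{ind}\gamma$. The homology product has degree at most
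$$m(\lambda+1)-(m-1)n,$$
and the cohomology product has degree at least
$$m\lambda+(m-1)(n-1).$$
Once $k_m(n-1)>n$, Lemma 4 makes the first number less than $\operatorname{ind}\gamma^m$ and the second greater than $\operatorname{ind}\gamma^m+1$. Both products then vanish. There are finitely many circles at level $a$, so every level class is nilpotent.

It remains to treat global classes. Suppose $\operatorname{cr}\eta=a>0$. Since the critical values are discrete, $\eta$ lifts to $\check H_*(\Lambda^{\le a})$. For large $m$, the $m$-th power of this lift vanishes in $L_*(ma)$. So $\eta^{*m}$ comes from $\Lambda^{<ma}$. Cycles are compact, and hence $\operatorname{cr}(\eta^{*m})<ma$.

Similarly, if $\operatorname{cr}x=a<\infty$, then $x$ lifts to $H^*(\Lambda,\Lambda^{<a})$. For large $m$, the $m$-th power of this lift vanishes in $L^*(ma)$. So $x^{\circledast m}$ vanishes on some $\Lambda^{<ma+\varepsilon}$, and $\operatorname{cr}(x^{\circledast m})>ma$. This proves (D) and completes the proof of the theorem. $\blacksquare$
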